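\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{On the near-resonance kinetic equation for stratified flows:\\ a short proof of global well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gamba, Smith and Tran proved that a damped three-wave kinetic equation with resonance broadening, which models internal waves in the ocean, has a unique global strong solution. We give a short, self-contained proof of their theorem. After division by $|k|$, the collision operator is globally Lipschitz on the positive cone of $L^1$, and the viscosity absorbs the factor $|k|$. One application of the contraction principle then solves the equation on any time interval. The proof also gives existence, uniqueness and Lipschitz stability for all nonnegative integrable data.
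\end{abstract}

\section{Introduction}

Internal gravity waves in the ocean exchange energy in triads, and this exchange is thought to shape the Garrett--Munk spectrum (cf.\ \cite{GM}). Wave turbulence theory describes it by a kinetic equation for the wave density (cf.\ \cite{ZLF}). In the classical equation only exactly resonant triads interact. Near-resonance models replace the Dirac mass in the frequencies by a Lorentzian whose width depends on the density itself (cf.\ \cite{LLNZ,LPY}).

This paper concerns the model studied by Gamba, Smith and Tran \cite{GST}. The unknown $f(t,k)\ge0$, with $k\in\RR^d$ and $d\geq2$, satisfies
\begin{equation}\label{eq}
\partial_tf+2\nu|k|^2f=Q[f],\qquad f(0,k)=f_0(k),
\end{equation}
where $\nu>0$ is the viscosity. Writing $f=f(k)$ and $f_j=f(k_j)$, the collision operator is
\begin{equation}\label{defQ}
\begin{aligned}
Q[f](k)&=\iint_{\RR^{2d}}\Big[R_{k,k_1,k_2}[f]-R_{k_1,k,k_2}[f]-R_{k_2,k,k_1}[f]\Big]dk_1dk_2,\\
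R_{k,k_1,k_2}[f]&=\fC^2|k||k_1||k_2|\,\delta(k-k_1-k_2)\\
&\qquad\times\mathcal L_f(\omega_k-\omega_{k_1}-\omega_{k_2})\,(f_1f_2-ff_1-ff_2).
\end{aligned}
\end{equation}
Here $\fC>0$ is a constant and $\omega_k=\sqrt{\lambda_1+\lambda_2|k|^2}$, with $\lambda_1\ge0$ and $\lambda_2>0$. The Lorentzian and its width are
\begin{equation}\label{defL}
\mathcal L_f(\zeta)=\frac{\Gamma}{\zeta^2+\Gamma^2},\qquad
\Gamma=\big(|k|^2+|k_1|^2+|k_2|^2\big)\int_{\RR^d}f(p)\,dp.
\end{equation}
We set $Q[0]=0$.

The proof of global existence and uniqueness in \cite{GST} uses an abstract theorem on differential equations in Banach spaces, modelled on notes of Bressan \cite{Bressan}. That theorem is proved by constructing piecewise affine approximate solutions. To apply it one needs moment bounds, a lower bound on the mass, H\"older continuity of $Q$, a sub-tangent condition and a one-sided Lipschitz condition. Kim, Lvov, Smith and Tran \cite{KLST} recently followed the same scheme for a model with a different kernel and a different broadening. We know of no other proof for \eqref{eq}.

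Our strategy is to write \eqref{eq} as
\begin{equation}\label{eqP}
\partial_tf+af=|k|\,P[f],
\end{equation}
where
\begin{equation}\label{defP}
a(k):=2\nu|k|^2+4\fC^2|k|,\qquad P[f]:=\frac{Q[f]}{|k|}+4\fC^2f .
\end{equation}
Since $\Gamma$ is proportional to the mass, $Q[f]/|k|$ behaves like $f\otimes f/\int f$, which is a \emph{globally} Lipschitz function of $f$ on the cone $L^1_+$ of nonnegative integrable functions. No moments and no lower bound on the mass enter this estimate. The factor $|k|$ left over in \eqref{eqP} costs only an integrable singularity $t^{-1/2}$ in Duhamel's formula. Picard iteration therefore converges on every bounded time interval.

The global Lipschitz bound is the new point, and the other ingredients are known. The bounds \eqref{ell} on the Lorentzian, the bound on the loss term, and the resulting pointwise lower bound on $f$ appear in \cite{GST}. We reprove them in a few lines. Compensating for an unbounded nonlinearity by the smoothing of the linear flow is the classical method for semilinear parabolic equations (cf.\ \cite{FK,Henry}), and it has been applied in weighted $L^1$ spaces to coagulation--fragmentation equations (cf.\ \cite{Banasiak,LW}). Adding an absorption term to both sides to preserve positivity is standard in kinetic theory (cf.\ \cite{Arkeryd}). Exponential weights in time are due to Bielecki \cite{Bielecki}.

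For $s\ge0$ we put
\[
\|g\|_s:=\int_{\RR^d}\omega_k^s\,|g(k)|\,dk,\qquad L^1_s:=\{g\in L^1(\RR^d):\|g\|_s<\infty\},
\]
so that $\|\cdot\|_0$ is the $L^1$ norm. The space $L^1_s$ is a Banach space under $\|\cdot\|_0+\|\cdot\|_s$, and this norm is equivalent to $\|\cdot\|_s$ when $\lambda_1>0$.

A \emph{solution} on $[0,T)$ is a function $f\in C([0,T);L^1_+)$ with $f(0)=f_0$ whose restriction to each ball $B\subset\RR^d$ lies in $C^1((0,T);L^1(B))$ and satisfies \eqref{eq} there. Lemma \ref{lem:P} shows that $Q[f]$ is locally integrable, so this makes sense. Given $N>0$, a solution is \emph{strong} if
\begin{equation}\label{strong}
0\le f\in C\big([0,T);L^1_N\big)\cap C^1\big((0,T);L^1_N\big).
\end{equation}

Finally, we recall the invariant sets of \cite{GST}. Given $T,R_*,R^*>0$, let $\mathcal S_t$, for $0\le t\le T$, be the set of $g\in L^1_{N+3}$ such that
\begin{equation}\label{St}
g\ge0,\qquad \|g\|_{N+3}\le(2R_*+1)e^{C_*t},\qquad \|g\|_0\ge\tfrac12R^*e^{-C^*t},
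\end{equation}
where
\begin{equation}\label{Cstars}
C^*=4\nu R_0^2+8R_0,\qquad C_*=\frac{C_0\,(1+e^{C^*T})}{\|f_0\chi_{R_0}\|_0}.
\end{equation}
Here $\chi_{R_0}$ is the indicator function of $\{|k|<R_0\}$, and $C_0>0$ is a constant whose value will not matter. As in \cite{GST}, the radius $R_0$ is chosen in the course of the proof.

We prove the following theorem, in which
\[
L_s:=13\cdot2^s\,\fC^2,\qquad \beta_s:=4L_s^2/\nu .
\]

\begin{theorem}\label{thm}
Let $f_0\in L^1_+$.
\begin{itemize}
\item[\rm(i)] For every $0<T\le\infty$, equation \eqref{eq} has exactly one solution on $[0,T)$. It satisfies
\begin{equation}\label{bounds}
f(t)\ge e^{-at}f_0,\qquad \|f(t)\|_s\le2e^{\beta_st}\|f_0\|_s\quad(s\ge0).
\end{equation}
If $g$ is the solution with datum $g_0\in L^1_+$, then
\begin{equation}\label{stab}
\|f(t)-g(t)\|_0\le2e^{\beta_0t}\|f_0-g_0\|_0 .
\end{equation}
\item[\rm(ii)] If $N>0$ and $f_0\in L^1_{N+3}$, then $f\in C^1([0,\infty);L^1_N)$. In particular, $f$ is the unique strong solution on each interval $[0,T)$.
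\item[\rm(iii)] If in addition $\|f_0\|_{N+3}\le R_*$ and $\|f_0\|_0\ge R^*/2>0$, then for all sufficiently large $R_0$, independently of $T$, one has $f(t)\in\mathcal S_t\subset\mathcal S_T$ for $0\le t<T<\infty$.
\end{itemize}
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{GST} assumes that $f_0\in\mathcal S_0$ and $R^*<\|f_0\|_{N+3}<R_*$. (The inequality between the two radii is misprinted there; compare Theorem 1.2 of the same paper.) These assumptions imply those of (iii), so (ii) and (iii) give all of its conclusions. Uniqueness holds in the whole class \eqref{strong} for every $N>0$: the competing solution need not lie in $\mathcal S_T$.
\end{remark}

Section \ref{sec:apriori} shows that $P$ is nonnegative and grows linearly in each norm $\|\cdot\|_s$. Section \ref{sec:lip} contains the Lipschitz bound, and Section \ref{sec:proof} deduces Theorem \ref{thm}.

\section{A priori estimate}\label{sec:apriori}

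\subsection{Preliminaries}

We treat the three waves of a triad symmetrically. Let
\[
\Sigma:=\{(k_1,k_2,k_3)\in\RR^{3d}:k_3=k_1+k_2\},\qquad d\sigma:=dk_1dk_2 .
\]
Any pair $(k_i,k_j)$ with $i\ne j$ is a system of coordinates on $\Sigma$ in which $d\sigma=dk_idk_j$. Hence
\begin{equation}\label{prod}
\int_\Sigma u(k_i)v(k_j)\,d\sigma=\int_{\RR^d}u\int_{\RR^d}v\qquad(i\neq j).
\end{equation}
For a function $H$ on $\Sigma$, let $\pi_iH(k)$ be its integral in $k_j$ with $k_i=k$ held fixed. The result is the same for both choices of $j\ne i$. Put
\[
\Lambda:=|k_1|^2+|k_2|^2+|k_3|^2,\qquad
W:=\frac{\fC^2|k_1||k_2||k_3|}{\Lambda},\qquad
\zeta:=\omega_{k_3}-\omega_{k_1}-\omega_{k_2}.
\]
The inequality $xy+yz+zx\le x^2+y^2+z^2$ gives
\begin{equation}\label{W}
\frac W{|k_1|}+\frac W{|k_2|}+\frac W{|k_3|}\le\fC^2 .
\end{equation}
For nonzero $f\in L^1_+$, define
\[
\ell_f:=\Lambda\,\mathcal L_f(\zeta)=\operatorname{Re}\frac1{\|f\|_0+\mathrm i\,\zeta/\Lambda}.
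\]
Since $|z^{-1}-w^{-1}|=|z-w|/(|z||w|)$, for nonzero $f,g\in L^1_+$ we have
\begin{equation}\label{ell}
0\le\ell_f\le\frac1{\|f\|_0},\qquad |\ell_f-\ell_g|\le\frac{\|f-g\|_0}{\|f\|_0\|g\|_0}.
\end{equation}
As $R_{k,k_1,k_2}$ is symmetric in $k_1$ and $k_2$, definition \eqref{defQ} now reads
\begin{equation}\label{QD}
\frac{Q[f]}{|k|}=\mathcal D\big[\ell_f\,(f_1f_2-f_1f_3-f_2f_3)\big],\qquad
\mathcal D[H]:=\frac{(\pi_3-\pi_1-\pi_2)(WH)}{|k|}.
\end{equation}
By \eqref{W} and Tonelli's theorem, if $H\in L^1(\Sigma,\sigma)$ then the three integrals in $\mathcal D[H]$ converge absolutely for almost every $k$, and
\begin{equation}\label{D}
\|\mathcal D[H]\|_s\le\int_\Sigma\sum_{l=1}^3\frac{W\omega_{k_l}^s}{|k_l|}\,|H|\,d\sigma
\le\fC^2\int_\Sigma\Big(\max_l\omega_{k_l}^s\Big)|H|\,d\sigma .
\end{equation}

\subsection{Estimate of the collision operator}

\begin{lemma}\label{lem:P}
The operator $P$ maps $L^1_+$ into $L^1_+$, and $\|P[f]\|_s\le L_s\|f\|_s$ for all $f\in L^1_+$ and $s\ge0$.
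\end{lemma}

\begin{proof}
We may assume that $f\ne0$. Each function $\ell_ff_if_j$ with $i\ne j$ is integrable on $\Sigma$, by \eqref{prod} and \eqref{ell}, so $P[f]$ is well defined. On $\Sigma$ we have $|k_l|\le2\max(|k_i|,|k_j|)$ for every $l$, and therefore $\omega_{k_l}^s\le2^s(\omega_{k_i}^s+\omega_{k_j}^s)$. By \eqref{D}, \eqref{ell} and \eqref{prod},
\[
\big\|\mathcal D[\ell_ff_if_j]\big\|_s
\le\frac{2^s\fC^2}{\|f\|_0}\int_\Sigma(\omega_{k_i}^s+\omega_{k_j}^s)f_if_j\,d\sigma
=2^{s+1}\fC^2\|f\|_s .
\]
Summing over the three pairs gives $\|P[f]\|_s\le(6\cdot2^s+4)\fC^2\|f\|_s\le L_s\|f\|_s$.

To prove positivity, use \eqref{QD} to expand $Q[f]$ into nine terms. The four that carry a minus sign are
\[
\pi_3(W\ell_ff_3f_1),\quad \pi_3(W\ell_ff_3f_2),\quad \pi_1(W\ell_ff_1f_2),\quad \pi_2(W\ell_ff_2f_1).
\]
Each has the form $\pi_i(W\ell_ff_if_j)$. Since $W\ell_f\le\fC^2|k_i|/\|f\|_0$ by \eqref{W} and \eqref{ell}, each is at most $\fC^2|k|f(k)$. Thus $Q[f]\ge-4\fC^2|k|f$, which means that $P[f]\ge0$.
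\end{proof}

\section{Lipschitz estimate for $P[f]$}\label{sec:lip}

\begin{proposition}\label{prop:lip}
For all $f,g\in L^1_+$,
\[
\|P[f]-P[g]\|_0\le L_0\|f-g\|_0 .
\]
\end{proposition}

\begin{proof}
By symmetry we may assume that $\|f\|_0\ge\|g\|_0$. The case $g=0$ is contained in Lemma \ref{lem:P}, so let $g\neq0$. For $i\ne j$, write
\[
\ell_ff_if_j-\ell_gg_ig_j=\ell_f(f_i-g_i)f_j+\ell_f\,g_i(f_j-g_j)+(\ell_f-\ell_g)g_ig_j .
\]
By \eqref{ell} and \eqref{prod},
\[
\int_\Sigma|\ell_ff_if_j-\ell_gg_ig_j|\,d\sigma
\le\Big(1+\frac{\|g\|_0}{\|f\|_0}+\frac{\|g\|_0}{\|f\|_0}\Big)\|f-g\|_0\le3\|f-g\|_0 .
\]
We sum over the three pairs and apply \eqref{QD} and \eqref{D} with $s=0$. This gives $\|P[f]-P[g]\|_0\le(9+4)\fC^2\|f-g\|_0$.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

\subsection{Part (i): Existence and uniqueness}

Let $f\in C([0,T);L^1_+)$. By Proposition \ref{prop:lip}, the map $t\mapsto P[f(t)]$ is continuous in $L^1$. On each ball the functions $a$ and $|k|$ are bounded, so variation of constants applies to \eqref{eqP} there. Hence $f$ is a solution if and only if $f=\Phi f$, where
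\begin{equation}\label{duhamel}
\Phi f:=e^{-at}f_0+\mathcal I\big(P[f]\big),\qquad
(\mathcal Iu)(t):=\int_0^t|k|e^{-a\tau}\,u(t-\tau)\,d\tau .
\end{equation}
It suffices to solve $f=\Phi f$ uniquely in $X:=C([0,T];L^1_+)$ for every finite $T$, since the fixed points for different $T$ then agree on their common interval.

Maximizing in $|k|$, we find
\[
|k|e^{-a\tau}\le|k|e^{-2\nu|k|^2\tau}\le(4e\nu\tau)^{-1/2}\le(\pi\nu\tau)^{-1/2}.
\]
This bound is integrable at $\tau=0$, so $\mathcal I$ maps $C([0,T];L^1)$ into itself, by dominated convergence. It also preserves positivity. With Lemma \ref{lem:P}, this shows that $\Phi(X)\subset X$.

Set $\tn{u}_s:=\sup_{0\le t\le T}e^{-\beta_st}\|u(t)\|_s\in[0,\infty]$. Minkowski's inequality gives
\[
\tn{\mathcal Iu}_s\le\tn{u}_s\int_0^\infty\frac{e^{-\beta_s\tau}}{\sqrt{\pi\nu\tau}}\,d\tau
=\frac{\tn{u}_s}{\sqrt{\nu\beta_s}}=\frac{\tn{u}_s}{2L_s}.
\]
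By Proposition \ref{prop:lip} and Lemma \ref{lem:P}, it follows that for $f,g\in X$,
\begin{equation}\label{contraction}
\tn{\Phi f-\Phi g}_0\le\tfrac12\tn{f-g}_0,\qquad
\tn{\Phi f}_s\le\|f_0\|_s+\tfrac12\tn{f}_s .
\end{equation}
The set $X$ is complete for the distance $\tn{f-g}_0$. By the first inequality, $\Phi$ has a unique fixed point $f\in X$, and $f$ is the limit of the iterates $\Phi^n0$. By the second, $\tn{\Phi^n0}_s\le2\|f_0\|_s$ for all $n$, and Fatou's lemma passes this bound to $f$. Also $f\ge e^{-at}f_0$, because $\mathcal I(P[f])\ge0$. This proves \eqref{bounds}.

If $g$ is the solution with datum $g_0$, subtracting the two fixed point equations gives $\tn{f-g}_0\le\|f_0-g_0\|_0+\frac12\tn{f-g}_0$. This is \eqref{stab}.

\subsection{Part (ii): Regularity in time}

Both $f(t)$ and $P[f(t)]$ are continuous in $L^1$. By \eqref{bounds} and Lemma \ref{lem:P}, both are bounded in $L^1_{N+3}$ on bounded time intervals. Applying H\"older's inequality
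\[
\|u\|_{N+2}\le\|u\|_0^{\frac1{N+3}}\,\|u\|_{N+3}^{\frac{N+2}{N+3}}
\]
to their increments in time, we see that both are continuous in $L^1_{N+2}$. Since $|k|\le\omega_k/\sqrt{\lambda_2}$, there is a constant $C$ with $(|k|+a)(1+\omega_k^N)\le C(1+\omega_k^{N+2})$. Therefore
\[
F:=|k|P[f]-af\in C\big([0,\infty);L^1_N\big).
\]
The identity $f(t)=f_0+\int_0^tF(\tau)\,d\tau$ holds on every ball, hence in $L^1_N$. Thus $f\in C^1([0,\infty);L^1_N)$. Every strong solution is a solution, so uniqueness follows from (i).

\subsection{Part (iii): The set $\mathcal S_T$ (the choice of $R_0$)}

We know that $f\ge0$, and it remains to compare \eqref{bounds} with the two other conditions in \eqref{St}. Note that $C^*\to\infty$ as $R_0\to\infty$.

\medskip\noindent\textbf{Lower bound.}
The mean $\bar a:=\|af_0\|_0/\|f_0\|_0$ is finite, because $f_0\in L^1_{N+3}$. By \eqref{bounds} and Jensen's inequality,
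\[
\|f(t)\|_0\ge\int_{\RR^d}e^{-at}f_0\,dk\ge\|f_0\|_0\,e^{-\bar at}\ge\tfrac12R^*e^{-C^*t},
\]
as soon as $R_0$ is so large that $C^*\ge\bar a$.

\medskip\noindent\textbf{Upper bound.}
Write $\beta=\beta_{N+3}$, so that $\|f(t)\|_{N+3}\le2R_*e^{\beta t}$ by \eqref{bounds}. Define $T_0>0$ by $2R_*e^{\beta T_0}=2R_*+1$. If $T\le T_0$, the required bound holds whatever the value of $C_*>0$. If $T>T_0$, then \eqref{Cstars} gives
\[
C_*\ge\frac{C_0\,e^{C^*T_0}}{\|f_0\|_0}\ge\beta
\]
for all $R_0$ above a threshold that does not depend on $T$, and the bound holds again.

\medskip
Hence $f(t)\in\mathcal S_t$, and $\mathcal S_t\subset\mathcal S_T$ by \eqref{St}. This proves Theorem \ref{thm}. \qed

\begin{thebibliography}{99}

\bibitem{Arkeryd} L. Arkeryd. On the Boltzmann equation. Part I: Existence. \emph{Arch. Rational Mech. Anal.}, 45:1--16, 1972.

\bibitem{Banasiak} J. Banasiak. Global solutions of continuous coagulation--fragmentation equations with unbounded coefficients. arXiv:1902.04452, 2019.

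\bibitem{Bielecki} A. Bielecki. Une remarque sur la m\'ethode de Banach--Cacciopoli--Tikhonov dans la th\'eorie des \'equations diff\'erentielles ordinaires. \emph{Bull. Acad. Polon. Sci. Cl. III}, 4:261--264, 1956.

\bibitem{Bressan} A. Bressan. Notes on the Boltzmann equation. Unpublished lecture notes, S.I.S.S.A., Trieste, 2005.

\bibitem{FK} H. Fujita and T. Kato. On the Navier--Stokes initial value problem. I. \emph{Arch. Rational Mech. Anal.}, 16:269--315, 1964.

\bibitem{GST} I. M. Gamba, L. M. Smith, and M.-B. Tran. On the wave turbulence theory for stratified flows in the ocean. \emph{Math. Models Methods Appl. Sci.}, 30:105--137, 2020. Theorem numbers refer to arXiv:1709.08266.

\bibitem{GM} C. Garrett and W. Munk. Internal waves in the ocean. \emph{Annu. Rev. Fluid Mech.}, 11:339--369, 1979.

\bibitem{Henry} D. Henry. \emph{Geometric Theory of Semilinear Parabolic Equations}. Lecture Notes in Mathematics 840. Springer, 1981.

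\bibitem{KLST} Y. H. Kim, Y. V. Lvov, L. M. Smith, and M.-B. Tran. On a wave kinetic equation with resonance broadening in oceanography and atmospheric sciences. arXiv:2510.25031, 2025.

\bibitem{LW} Ph. Lauren\c{c}ot and Ch. Walker. Well-posedness of the coagulation-fragmentation equation with size diffusion. arXiv:2110.09095, 2021.

\bibitem{LLNZ} V. S. L'vov, Yu. L'vov, A. C. Newell, and V. Zakharov. Statistical description of acoustic turbulence. \emph{Phys. Rev. E}, 56:390--405, 1997.

\bibitem{LPY} Y. V. Lvov, K. L. Polzin, and N. Yokoyama. Resonant and near-resonant internal wave interactions. \emph{J. Phys. Oceanogr.}, 42:669--691, 2012. arXiv:0706.3712.

\bibitem{ZLF} V. E. Zakharov, V. S. L'vov, and G. Falkovich. \emph{Kolmogorov Spectra of Turbulence I: Wave Turbulence}. Springer, 1992.

\end{thebibliography}

\end{document}
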